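\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Nqlc}{Nqlc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}

\title[A short proof of effective freeness]
{A short proof of the Angehrn--Siu theorem for quasi-log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{effective freeness, point separation, quasi-log canonical pairs,
semi-log canonical pairs}

\begin{document}

\begin{abstract}
We give a short proof of Haidong Liu's theorems on effective freeness and
point separation for quasi-log canonical pairs. It is an induction on the
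dimension in which sections are lifted from strata of the product with an
affine curve. It uses no inversion of adjunction, no extension of divisors
from centers, no minimal centers, and no subadjunction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Ambro and Fujino extended Koll\'ar's torsion-freeness and vanishing theorems
to simple normal crossing pairs and built the theory of quasi-log schemes on
this extension (see \cite{ambro}, \cite{found}). The resulting class of
quasi-log canonical (qlc) pairs includes log canonical pairs, unions of their
log canonical centers, and quasi-projective semi-log canonical pairs. The
freeness theorem of Angehrn and Siu \cite{as} was carried over to kawamata
log terminal pairs by Koll\'ar \cite[5.8]{kollar}, to log canonical pairs by
Fujino \cite{lc}, and to qlc pairs by Liu \cite{liu}. Our purpose is to give
a simpler proof of Liu's theorem, which reads as follows.

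\begin{thm}[Effective freeness, {\cite[Theorem 1.1]{liu}}]\label{thm1.1}
Consider a projective qlc pair $[X,\omega]$ with $\omega$ an
$\mathbb R$-Cartier divisor, a closed point $x\in X$, and a Cartier divisor
$M$ for which $N=M-\omega$ is ample. Suppose that positive numbers $c(k)$
satisfy
\begin{itemize}
\item[$(1)$] $N^k\cdot Z>c(k)^k$ for every irreducible subvariety $Z\ni x$ of
dimension $k>0$, and
\item[$(2)$] $\sum_{k=1}^{\dim X}k/c(k)\le 1$.
\end{itemize}
Then some global section of $\sO_X(M)$ is nonzero at $x$.
\end{thm}

The difficulty is that $x$ may be a singular point of $X$, or of a subvariety
met in the induction. Following Angehrn and Siu, one moves $x$ to a general
point along a curve $C$ and obtains a divisor $D$ on $X\times C$ with high
multiplicity along the moving point. The proofs cited above then restrict $D$
to the special fiber $X\times\{0\}$ and show that the restriction is still
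very singular at $x$. For this, \cite{as} uses the Ohsawa--Takegoshi theorem,
while \cite{kollar}, \cite{lc} and \cite{liu} use inversion of adjunction.

We do not restrict $D$. We pass to a stratum $Z\subset\Supp D$ of the total
space $X\times C$. If $Z$ is not contained in the special fiber, we cut it
again, this time by the fiber. The second cut costs no positivity, because
the fiber is a principal divisor. We arrive at a proper subvariety of $X$,
where induction gives a section. We lift this section to $X\times C$ and then
restrict \emph{the section} to $X\times\{0\}$.

\begin{rem}\label{rem1.2}
Besides the inversion of adjunction \cite[Theorem 2.10]{liu}, this removes
the comparison of special and general fibers in
\cite[Proposition 3.3]{liu} and the extension of $\mathbb R$-divisors from a
center to $X$ in \cite[Proposition 3.4]{liu}. Any stratum through $x$ in
$\Supp D$ will do, so no facts about minimal strata are needed. The only
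results on quasi-log schemes that we quote are Theorem \ref{van} and
Proposition \ref{bir}. These are the two facts behind the adjunction and
vanishing theorem that \cite{liu} takes as its starting point.
\end{rem}

With one tie-breaking step, the same argument separates points. The case
$r=2$ of the next statement gives \cite[Theorem 1.3]{liu}.

\begin{thm}[Effective point separation]\label{thm1.3}
Let $[X,\omega]$, $M$ and $N$ be as in Theorem \ref{thm1.1}, and let
$x_1,\dots,x_r\in X$ be distinct closed points. Suppose that positive numbers
$c(k)$ satisfy
\begin{itemize}
\item[$(1)$] $N^k\cdot Z>c(k)^k$ for every irreducible subvariety $Z$ of
dimension $k>0$ containing some $x_i$, and
\item[$(2)$] $\sum_{k=1}^{\dim X}r^{1/k}k/c(k)\le 1$.
\end{itemize}
Then $H^0(X,\sO_X(M))\to\bigoplus_i\sO_X(M)\otimes\mathbb C(x_i)$ is
surjective.
\end{thm}

Liu pointed out another route to Theorem \ref{thm1.1} in the introduction of
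\cite{liu3}. It avoids inversion of adjunction for qlc pairs by reducing to a
pair that is kawamata log terminal near $x$. The reduction relies on Fujino's
structure theorem \cite{slctriv}, hence on variations of mixed Hodge
structure, and the Angehrn--Siu argument must still be run afterwards. For
$K_X+mL$ with $X$ smooth and $L$ an ample line bundle, the recent preprints
\cite{han} and \cite{openai} obtain a linear bound and Fujita's conjectured
bound, respectively. Those statements do not cover Theorem \ref{thm1.1}, and
we do not use them.

Most of our ingredients are known. The moving point is due to \cite{as} (see
\cite[Section 6]{kollar} for the algebraic version). Induction by lifting
sections from a stratum is how the basepoint-free theorem is proved in
\cite{ambro}, and one such lifting appears in \cite[Remark 1.2]{liu}. The
lemmas of Section \ref{sec2} are standard constructions of Ambro and Fujino,
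which we prove in the form we need. The step that we have not seen elsewhere
is the pair of cuts on $X\times C$.

Section \ref{sec2} explains how to cut a quasi-log scheme by a divisor.
Theorem \ref{thm1.1} is proved in Section \ref{sec3} and Theorem
\ref{thm1.3} in Section \ref{sec4}. Each of these two sections ends with the
consequence for semi-log canonical pairs.

The ground field is $\mathbb C$. A \emph{variety} is reduced and irreducible,
and subvarieties are closed. Every quasi-log scheme below is projective over
a point or over an affine curve, and ampleness is taken relative to that
base. When we restrict or pull back a class such as $M$, $N$ or $\omega$, we
regard it as an $\mathbb R$-line bundle and often keep the same letter.

\section{Cutting by a divisor}\label{sec2}

We begin with the definitions, following \cite[Chapter 6]{found}. Let $Y$ be
a reduced divisor on a smooth variety $P$. Let $B$ be an $\mathbb R$-divisor
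on $P$ having no component in common with $Y$, such that $Y\cup\Supp B$ has
simple normal crossings. Then $(Y,B|_Y)$ is a \emph{globally embedded simple
normal crossing pair}. Its \emph{strata} are those irreducible components of
intersections of components of $Y+B^{=1}$ that lie in $Y$; the components of
$Y$ are among them. We write
\[
A(B)=\lceil-(B^{<1})\rceil-\lfloor B^{>1}\rfloor=B^{=1}-\lfloor B\rfloor .
\]
Note that $B\le B'$ implies $A(B')\le A(B)$.

\begin{defn}\label{def}
A \emph{quasi-log scheme} $[X,\omega]$ consists of a scheme $X$, an
$\mathbb R$-line bundle $\omega$, a closed subscheme
$\Nqlc(X,\omega)\subsetneq X$ with ideal $\sI_\omega$, and a proper morphism
$f\colon(Y,B|_Y)\to X$ from a pair as above, such that
\begin{itemize}
\item[(1)] $K_Y+B|_Y\sim_{\mathbb R}f^*\omega$, and
\item[(2)] pulling back functions gives an isomorphism
$\sI_\omega\to f_*\sO_Y(A(B))$.
\end{itemize}
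We call $f$ a \emph{quasi-log resolution}. The \emph{qlc strata} are the
images of strata that are not contained in $\Nqlc(X,\omega)$. We say that
$[X,\omega]$ is \emph{qlc at $x$} if $x\notin\Nqlc(X,\omega)$, and is a
\emph{qlc pair} if $\Nqlc(X,\omega)=\emptyset$.
\end{defn}

Testing (2) on the function $1$ gives
\begin{equation}\label{crit}
[X,\omega]\text{ is qlc at }x\iff
f^{-1}(x)\text{ is nonempty and misses }\Supp B^{>1}.
\end{equation}
For a given Cartier divisor $M$, the sections we work with are
\[
V(X,\omega)=H^0(X,\sI_\omega\otimes\sO_X(M))\subset H^0(X,\sO_X(M)).
\]

We quote the following two results.

\begin{thm}[{\cite[Theorem 3.2]{ambro}, \cite[Theorem 1.1]{vanishing}}]
\label{van}
Let $(Y,\Delta)$ be a globally embedded simple normal crossing pair with
coefficients in $[0,1]$. Let $f\colon Y\to X$ be a proper morphism, where $X$
is projective over an affine variety. Let $L$ be a Cartier divisor on $Y$
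such that $L-(K_Y+\Delta)$ is $\mathbb R$-linearly equivalent to the
pull-back of an ample $\mathbb R$-divisor on $X$. Then
\begin{itemize}
\item[$(1)$] each associated point of $R^1f_*\sO_Y(L)$ is the generic point
of the image of a stratum of $(Y,\Delta)$, and
\item[$(2)$] $H^1(X,f_*\sO_Y(L))=0$.
\end{itemize}
\end{thm}

\begin{prop}[{\cite[Proposition 4.1]{pull}, \cite[Section 6.3]{found}}]
\label{bir}
In Definition \ref{def}, let $\sigma\colon\widetilde P\to P$ be a proper
birational morphism from a smooth variety such that
$\Exc(\sigma)\cup\sigma^{-1}(Y\cup\Supp B)$ is a simple normal crossing
divisor. Write
$K_{\widetilde P}+\widetilde Y+\widetilde B=\sigma^*(K_P+Y+B)$, where
$\widetilde Y$ is the sum of the components of coefficient one that are
mapped into $Y$. Then $(\widetilde Y,\widetilde B|_{\widetilde Y})\to X$ is a
quasi-log resolution with the same ideal $\sI_\omega$ and the same qlc
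strata.
\end{prop}

\begin{rem}[Adapted resolutions]\label{adapt}
Let $W\subset X$ be a closed subscheme. Choose $\sigma$ so that it also
principalizes the ideal of $f^{-1}(W)$ in $P$, and drop the tildes. Then
$f^{-1}(W)=G\cap Y$ as schemes, where $G$ is an effective divisor on $P$ and
$Y\cup\Supp B\cup\Supp G$ has simple normal crossings. Moreover $G$ and
$B^{=1}$ have no common component, since $G$ is mapped into the old $Y$. We
say that this resolution is \emph{adapted to $W$}.

Let $Y'$ be the sum of the components of $Y$ lying in $\Supp G$, and put
$Y''=Y-Y'$ and $A=A(B)$. No component of $Y''+B^{=1}$ lies in $\Supp G$. By
the normal crossing condition, no stratum of $(Y'',B|_{Y''})$ is mapped into
$W$. Hence every qlc stratum contained in $W$ lies in $f(Y')$. The exact
sequence
\begin{equation}\label{seq}
0\to\sO_{Y''}(A-Y')\to\sO_Y(A)\to\sO_{Y'}(A)\to0
\end{equation}
identifies $f_*\sO_{Y''}(A-Y')$ with the ideal of functions in $\sI_\omega$
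that vanish on the set $f(Y')$.
\end{rem}

The next lemma is the adjunction theorem of Ambro and Fujino
(\cite[Theorem 4.4]{ambro}, \cite[Theorem 6.3.5]{found}), stated for a single
reduced stratum; compare \cite[Section 4]{cone}. The proof is theirs.

\begin{lem}[Restriction to a stratum]\label{res}
Let $Z$ be a qlc stratum of a quasi-log scheme $[X,\omega]$ with $M-\omega$
ample. Then $[Z,\omega|_Z]$ has a quasi-log structure with ideal
$\sI_\omega\cdot\sO_Z$, and the restriction map
$V(X,\omega)\to V(Z,\omega|_Z)$ is surjective.
\end{lem}

\begin{proof}
Take a resolution adapted to $Z$, so that $f(Y')=Z$. The divisor
$\Delta=(A+B)|_{Y''}=(B^{=1}+\{B\})|_{Y''}$ has coefficients in $[0,1]$, and
\[
(A-Y')|_{Y''}+f^*M-(K_{Y''}+\Delta)\sim_{\mathbb R}f^*(M-\omega).
\]
No stratum of $(Y'',\Delta)$ is mapped into $Z$. By Theorem \ref{van}(1), the
sheaf $R^1f_*\sO_{Y''}(A-Y')$ has no nonzero subsheaf supported in $Z$. So
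\eqref{seq} stays exact under $f_*$, and it becomes
\[
0\to\sI_\omega\cap\sI_Z\to\sI_\omega\to f_*\sO_{Y'}(A)\to0 .
\]
Thus $f_*\sO_{Y'}(A)=\sI_\omega\cdot\sO_Z$. Since $A(B+Y'')=A$, the morphism
$(Y',(B+Y'')|_{Y'})\to Z$ is the required quasi-log resolution. Finally
$H^1(X,(\sI_\omega\cap\sI_Z)\otimes\sO_X(M))=0$ by Theorem \ref{van}(2).
\end{proof}

Next we add a divisor to $\omega$, as in \cite[Lemma 4.6]{surf} and
\cite[Lemma 4.23]{cone}. Let $D=\frac1m(s=0)$, where $m$ is a positive
integer and $s$ is a section of a line bundle $\mathscr L$ that is nonzero at
some point outside $\Nqlc(X,\omega)$. As a class, $D$ means
$\frac1m\mathscr L$. If $X$ is a variety, $D$ is an effective
$\mathbb Q$-Cartier divisor. Only in Lemma \ref{tie} will $s$ be allowed to
vanish on a component of $X$.

\begin{lem}[Adding a divisor]\label{add}
For $t>0$ there are quasi-log structures $[X,\omega+tD]$ with the following
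properties, where $t=0$ refers to the given structure.
\begin{itemize}
\item[$(1)$] $\sI_{\omega+tD}\subset\sI_\omega$. Outside $\Supp D$ the ideal
and the qlc strata are unchanged. For $t>0$, every qlc stratum of
$[X,\omega]$ contained in $\Supp D$ lies in $\Nqlc(X,\omega+tD)$.
\item[$(2)$] Let $[X,\omega]$ be qlc at $x\in\Supp D$. There is a real number
$t_x\ge0$, the \emph{threshold} of $D$ at $x$, such that $[X,\omega+tD]$ is
qlc at $x$ exactly when $t\le t_x$. Some qlc stratum $Z$ of
$[X,\omega+t_xD]$ satisfies $x\in Z\subset\Supp D$.
\item[$(3)$] Let $Y^\circ$ be a smooth irreducible open subset of
$Y\setminus\Supp B$ that is not mapped into $\Supp D$. If $(Y^\circ,f^*D)$ is
not log canonical at $y$, then $f(y)\in\Nqlc(X,\omega+D)$.
\end{itemize}
\end{lem}

\begin{proof}
Take a resolution adapted to the scheme $(s=0)$ and put
$B_t=B+Y'+\frac tmG$. Then
$K_{Y''}+B_t|_{Y''}\sim_{\mathbb R}f^*(\omega+tD)$. For $t>0$ the components
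of $Y'$ have coefficient $>1$ in $B_t$, so $A(B_t)\le A-Y'$. By Remark
\ref{adapt}, $f_*\sO_{Y''}(A(B_t))$ is an ideal contained in $\sI_\omega$
whose members vanish on $f(Y')$. Therefore $(Y'',B_t|_{Y''})\to X$ defines a
quasi-log structure $[X,\omega+tD]$. Over $X\setminus\Supp D$ this pair
equals $(Y,B|_Y)$, and (1) follows.

For (2), if $x\in f(Y')$, take $t_x=0$ and let $Z$ be the image of a suitable
component of $Y'$. Otherwise consider the irreducible components $E$ of
$Y''\cap\Supp G$ with $x\in f(E)$. There is at least one, by \eqref{crit}.
Their coefficients in $(B+Y')|_{Y''}$ are $<1$: we have $x\notin f(Y')$, the
fiber $f^{-1}(x)$ misses $B^{>1}$, and $G$ shares no component with $B^{=1}$.
Let $t_x$ be the first $t$ at which one such $E$ has coefficient one in
$B_t|_{Y''}$, and put $Z=f(E)$. Then (2) follows from \eqref{crit}.

For (3), the strict transform of the closure of $Y^\circ$ is a component
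$T$ of $Y''$. Over $Y^\circ$, the crepant pull-back of $(Y^\circ,f^*D)$ to
$T$ is the simple normal crossing pair $(T,(Y''-T+B_1)|_T)$. It must have a
coefficient $>1$ at some point over $y$, and \eqref{crit} applies.
\end{proof}

Combining the two lemmas gives the operation on which the proof rests.

\begin{prop}[Cutting]\label{cut}
Let $[X,\omega]$ be qlc at $x\in\Supp D$, let $t$ be the threshold of $D$ at
$x$, and assume that $M-\omega-tD$ is ample. Then there are a subvariety
$x\in Z\subset\Supp D$ and a quasi-log structure $[Z,\omega_Z]$, qlc at $x$,
with $\omega_Z=(\omega+tD)|_Z$, such that every element of $V(Z,\omega_Z)$
extends to an element of $V(X,\omega)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{res} to $[X,\omega+tD]$ and the stratum in Lemma
\ref{add}(2), and use $V(X,\omega+tD)\subset V(X,\omega)$.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec3}

The statement we prove by induction is the following.

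\begin{prop}\label{main}
In the situation of Theorem \ref{thm1.1}, put $b_d=\sum_{k=1}^dk/c(k)$, so
that $b_0=0$. Let $x\in W\subset X$ be a subvariety of dimension $d$, with
any quasi-log structure $[W,\omega_W]$ that is qlc at $x$. If
$M-\omega_W-b_dN$ is nef on $W$, then some element of $V(W,\omega_W)$ is
nonzero at $x$.
\end{prop}

One lemma is needed. Let $[W,\omega_W]$ be a quasi-log scheme with resolution
$f$, and let $C$ be a smooth affine curve with $K_C\sim0$. By flat base
change, $f\times\mathrm{id}_C$ defines a quasi-log structure
$[W\times C,\omega_W]$ whose ideal is the pull-back of $\sI_{\omega_W}$. In
particular, restriction to a fiber maps $V(W\times C,\omega_W)$ into
$V(W,\omega_W)$. Theorem \ref{thm1.1} uses only the case $r=1$ of the lemma.

\begin{lem}\label{family}
Let $W$ be a projective variety of dimension $d>0$ with a quasi-log structure
$[W,\omega_W]$, let $x_1,\dots,x_r\in W$ be closed points, and let $H$ be an
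ample $\mathbb Q$-Cartier divisor with $H^d>rd^d$. Then there are a smooth
affine curve $C$ with $K_C\sim0$, a point $0\in C$ that is a principal
divisor, and a divisor $D=\frac1m(s=0)\sim_{\mathbb Q}H$ on $W\times C$ such
that
\[
W\times\{0\}\not\subset\Supp D\quad\text{and}\quad
(x_i,0)\in\Nqlc(W\times C,\omega_W+D)\ \text{ for all }i.
\]
\end{lem}

\begin{proof}
The resolution $f\colon(Y,B|_Y)\to W$ is dominant by \eqref{crit}. By generic
smoothness, some nonempty irreducible open set
$Y^\circ\subset Y\setminus\Supp B$ maps smoothly onto a smooth open set
$U\subset W$. Take an irreducible curve in $W^r$ that passes through
$(x_1,\dots,x_r)$ and meets $U^r$, and normalize it. We get a smooth pointed
curve $0\in C$ and morphisms $\gamma_i\colon C\to W$ with $\gamma_i(0)=x_i$
whose images meet $U$.

Put $K=\mathbb C(C)$. Each $\gamma_i$ is a smooth $K$-rational point of
$W_K$. Vanishing to order $>md$ at these points imposes at most
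\[
r\binom{md+d}{d}=\frac{rd^d}{d!}\,m^d+O(m^{d-1})
\]
linear conditions on $H^0(W,\sO_W(mH))\otimes K$. As $H^d>rd^d$, there is a
nonzero solution $s$ for large divisible $m$. Expand $s$ in a basis of
$H^0(W,\sO_W(mH))$ and divide by a coefficient of least order at $0$. Shrink
$C$ around $0$ so that $C$ is affine, all coefficients are regular,
$K_C\sim0$, and $0$ is principal. Then $s$ is a section on $W\times C$ that
does not vanish identically on $W\times\{0\}$, and $D=\frac1m(s=0)$ has
multiplicity $>d$ along the graph $\Gamma_i$ of $\gamma_i$.

The inverse image of $\Gamma_i$ in $Y^\circ\times C$ is smooth of codimension
$d$, and the pull-back of $D$ has multiplicity $>d$ along it. So this
pull-back is not log canonical there. By Lemma \ref{add}(3), the set
$\Nqlc(W\times C,\omega_W+D)$ contains $\Gamma_i\cap(U\times C)$. Being
closed, it contains $\Gamma_i$, and hence $(x_i,0)$.
\end{proof}

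\begin{proof}[Proof of Proposition \ref{main}]
We use induction on $d$. If $d=0$, then $W=\{x\}$ and
$\sI_{\omega_W}=\sO_W$, so the claim holds. Let $d>0$. The class
$\frac d{c(d)}N|_W$ has self-intersection $>d^d$. Approximating a slightly
smaller multiple of it, we find an ample $\mathbb Q$-Cartier divisor $H$ on
$W$ with $H^d>d^d$ and $\frac d{c(d)}N-H$ ample. Then
\begin{equation}\label{budget}
M-\omega_W-tH-b_{d-1}N\ \text{ is ample on $W$ for }0\le t\le1 .
\end{equation}
Take $C$ and $D$ from Lemma \ref{family} for the point $x$. We identify $W$
with $W\times\{0\}$ and $x$ with $(x,0)$.

\emph{First cut.} At $x$, the structure $[W\times C,\omega_W]$ is qlc and
$[W\times C,\omega_W+D]$ is not. Hence $x\in\Supp D$, and the threshold $t$
of $D$ at $x$ is less than $1$. By \eqref{budget}, Proposition \ref{cut}
applies. It gives $[Z,\omega_Z]$, qlc at $x$, with $Z\subset\Supp D$ and
$\omega_Z\sim_{\mathbb R}(\omega_W+tH)|_Z$.

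\emph{Second cut.} If $Z\subset W\times\{0\}$, put
$[W',\omega_{W'}]=[Z,\omega_Z]$. Otherwise $F=(W\times\{0\})|_Z$ is an
effective Cartier divisor through $x$ with $F\sim0$. Whatever its threshold,
adding that multiple of $F$ does not change the class $\omega_Z$. So
Proposition \ref{cut} applies to $[Z,\omega_Z]$ and $F$, and gives
$[W',\omega_{W'}]$, qlc at $x$, with $W'\subset\Supp F$.

In both cases
\[
x\in W'\subset\Supp D\cap(W\times\{0\})\subsetneq W,\qquad
\omega_{W'}\sim_{\mathbb R}(\omega_W+tH)|_{W'} .
\]
By \eqref{budget} and $b_{\dim W'}\le b_{d-1}$, the induction hypothesis
gives an element of $V(W',\omega_{W'})$ that is nonzero at $x$. It extends to
$V(Z,\omega_Z)$ and then to $V(W\times C,\omega_W)$. Its restriction to
$W\times\{0\}$ lies in $V(W,\omega_W)$ and is nonzero at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
By \eqref{crit}, $x$ lies on some qlc stratum $W$, say of dimension $d$. By
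Lemma \ref{res}, $[W,\omega|_W]$ is a qlc pair and every section of
$\sO_W(M)$ extends to $X$. Since $M-\omega-b_dN=(1-b_d)N$ is nef, Proposition
\ref{main} provides a section that is nonzero at $x$.
\end{proof}

\begin{cor}[{\cite[Corollary 3.5]{liu}}]\label{slc1}
Theorem \ref{thm1.1} holds for a projective semi-log canonical pair
$(X,\Delta)$, with $\omega=K_X+\Delta$.
\end{cor}

\begin{proof}
Fujino \cite[Theorem 1.2]{slc} showed that $[X,K_X+\Delta]$ is a qlc pair
whenever $(X,\Delta)$ is quasi-projective and semi-log canonical.
\end{proof}

\section{Proof of Theorem \ref{thm1.3}}\label{sec4}

With several points, we must control the lifted section at the points off the
chosen stratum. The usual tie-breaking perturbation does this.

\begin{lem}\label{tie}
Let $[X,\omega]$ be a quasi-log scheme with $M-\omega-R$ ample, where $R$ is
an ample $\mathbb R$-divisor or zero. Let $S$ be a finite set of closed
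points such that $S\setminus\Nqlc(X,\omega)$ is nonempty and is covered by
qlc strata $Z_1,\dots,Z_l$. Then one of these strata, say $Z$, has a
quasi-log structure $[Z,\omega_Z]$ such that
\begin{itemize}
\item[$(1)$] $M-\omega_Z-R$ is ample on $Z$ and
$S\cap Z\not\subset\Nqlc(Z,\omega_Z)$, and
\item[$(2)$] every element of $V(Z,\omega_Z)$ extends to an element of
$V(X,\omega)$ that vanishes on $S\setminus Z$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that the cover is minimal. Then some
$x\in S\setminus\Nqlc(X,\omega)$ lies on $Z=Z_1$ and on no other $Z_j$. Take
a section $s$ of a sufficiently ample line bundle that vanishes on
$Z_2\cup\dots\cup Z_l$ but not at $x$. Put
$\omega'=\omega+\varepsilon(s=0)$, with $\varepsilon>0$ so small that
$M-\omega'-R$ is ample. By Lemma \ref{add}(1), $[X,\omega']$ is qlc at $x$
and has $Z$ as a qlc stratum, $S\setminus Z\subset\Nqlc(X,\omega')$, and
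$V(X,\omega')\subset V(X,\omega)$. Now apply Lemma \ref{res} to
$[X,\omega']$ and $Z$.
\end{proof}

\begin{rem}[Cutting at a finite set]\label{cutS}
Suppose that $S\setminus\Nqlc(X,\omega)$ is nonempty and contained in
$\Supp D$, and let $t$ be the largest threshold of $D$ at its points. By
Lemma \ref{add}, the set $S\setminus\Nqlc(X,\omega+tD)$ consists of the
points with threshold $t$, and it is covered by qlc strata of
$[X,\omega+tD]$ lying in $\Supp D$. If $M-\omega-tD-R$ is ample, we can apply
Lemma \ref{tie} to $[X,\omega+tD]$. We obtain $[Z,\omega_Z]$ with
$Z\subset\Supp D$ that satisfies (1) and (2) above.
\end{rem}

\begin{prop}\label{mainS}
In the situation of Theorem \ref{thm1.3}, put
$b_d=\sum_{k=1}^dr^{1/k}k/c(k)$. Let $W\subset X$ be a subvariety of
dimension $d$ with a quasi-log structure $[W,\omega_W]$ such that
$M-\omega_W-b_dN$ is nef. Let $S\subset W\cap\{x_1,\dots,x_r\}$ with
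$S\not\subset\Nqlc(W,\omega_W)$. Then some element of $V(W,\omega_W)$ is
nonzero at exactly one point of $S$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. For $d>0$, choose an
ample $\mathbb Q$-Cartier divisor $H$ on $W$ with $H^d>rd^d$ and
$\frac{r^{1/d}d}{c(d)}N-H$ ample. Then \eqref{budget} holds with the present
$b_{d-1}$. Take $C$ and $D$ from Lemma \ref{family} for the points of $S$,
identify $W$ with $W\times\{0\}$, and put $R=b_{d-1}N$.

The points of $S\setminus\Nqlc(W,\omega_W)$ lie in $\Supp D$ and have
thresholds less than $1$. So Remark \ref{cutS} applies to
$[W\times C,\omega_W]$, $S$ and $D$, and gives $[Z,\omega_Z]$. If
$Z\subset W\times\{0\}$, put $[W',\omega_{W'}]=[Z,\omega_Z]$. Otherwise let
$[W',\omega_{W'}]$ be the result of applying Remark \ref{cutS} to
$[Z,\omega_Z]$, $S\cap Z$ and the principal divisor $(W\times\{0\})|_Z$.

In both cases $W'\subsetneq W$, the class $M-\omega_{W'}-b_{d-1}N$ is ample,
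and $S\cap W'\not\subset\Nqlc(W',\omega_{W'})$. By induction, some element of
$V(W',\omega_{W'})$ is nonzero at exactly one point of $S\cap W'$. By
property (2), used once or twice, it extends to an element of
$V(W\times C,\omega_W)$ that vanishes on $S\setminus W'$. Restrict this
element to $W\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Put $n=\dim X$. We may assume that $b_n<1$. Indeed, if $n>0$, we can increase
$c(n)$ slightly, because $X$ has only finitely many subvarieties of dimension
$n$.

Trivialize $\sO_X(M)$ at each $x_i$. If the evaluation map is not surjective,
there is a nontrivial relation $\sum_i\lambda_iu(x_i)=0$ valid for all
$u\in H^0(X,\sO_X(M))$. Put $S=\{x_i\mid\lambda_i\ne0\}$. The qlc strata
cover $X$, so Lemma \ref{tie} applies with $R=b_nN$ and gives $[Z,\omega_Z]$.
By Proposition \ref{mainS}, some element of $V(Z,\omega_Z)$ is nonzero at
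exactly one point of $S\cap Z$. It extends to a section on $X$ that is
nonzero at exactly one point of $S$. This contradicts the relation.
\end{proof}

\begin{cor}[{cf.\ \cite[Corollary 4.6]{liu}}]
Theorem \ref{thm1.3} holds for a projective semi-log canonical pair
$(X,\Delta)$, with $\omega=K_X+\Delta$.
\end{cor}

\begin{proof}
As in Corollary \ref{slc1}, $[X,K_X+\Delta]$ is a qlc pair.
\end{proof}

\end{document}
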